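\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\PP{{\mathcal P}}
\def\GG{{\mathcal G}}
\def\Des{\operatorname{Des}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}

\title[Peak functions and Clifford quotients]{Peak functions and the Clifford quotients of the $0$-Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a change of generators, we show that the $0$-Hecke-Clifford algebra maps onto one Clifford algebra for each peak set. This gives a short proof of the theorem of Bergeron, Hivert and Thibon on its simple supermodules and the peak algebra, and also yields generators of its superradical.
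\end{abstract}

\maketitle

\section{Introduction}

The simple modules of the $0$-Hecke algebras $H_n(0)$ are labelled by descent sets \cite{No}, and their Grothendieck groups add up to the graded Hopf algebra $QSym$ of quasi-symmetric functions \cite{DKLT,KT}. Bergeron, Hivert and Thibon \cite{BHT} found the counterpart of this for peaks. They considered the specializations $HCl_n(0)$ of Olshanski's Hecke-Clifford algebras \cite{Ol}, labelled the simple supermodules by peak sets, and identified the sum of the Grothendieck groups with Stembridge's algebra of peak functions \cite{St,BMSW}.

Their proof is a study of the supermodules $M_I$ induced from the simple $H_n(0)$-modules. They tabulate the action on a basis of $M_I$ and find a partial order for which it is triangular. From this they obtain a composition series over $H_n(0)$ and the endomorphism algebra of $M_I$. They then construct isomorphisms $M_I\simeq M_J$ one descent at a time, and conclude from the absence of morphisms between different peak classes. To our knowledge this has remained the only proof. The works of Li \cite{Li} and Searles \cite{Se} take the theorem from \cite{BHT}, and, as noted in \cite{Li}, the cellular method of Mori \cite{Mo} requires $q$ to be invertible.

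We shall see that none of these steps is needed. Replace the Hecke generators $T_i$ by odd elements $r_i$ which anticommute with the Clifford generators. A one-line computation shows that on $M_I$ the $r_i$ have square $1$ and anticommute with each other, except that $r_{p-1}=r_p$ when $p$ is a peak. So the whole of $HCl_n(0)$ acts through a Clifford algebra, which depends only on the peak set. A Clifford algebra has a single simple supermodule, and its character is computed by taking constant terms.

The $r_i$ are not new. Up to normalization they are the values at $q=0$ of the generators of Wang's spin Hecke algebra \cite[Thm.~3.1]{Wa}, which go back at $q=1$ to Sergeev \cite{Ser} and Yamaguchi \cite{Ya}. For the empty peak set, our quotient is the analogue of Schur's basic spin representation, whose $q$-version is also in \cite{Wa}. The modules $M_I$, their submodules $HClS_I$, and the remark that every simple supermodule is a quotient of some $M_I$ come from \cite{BHT}, where the construction is modelled on Jones and Nazarov \cite{JN}. What we add is the Clifford quotient attached to an arbitrary peak set, and the trace computation that it allows.

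Section 2 fixes the notation and states the classical facts on $H_n(0)$ and on superalgebras that we use. The theorem is proved in Section 3, without appeal to the results of \cite{BHT} or \cite{Wa}. The last subsection, which is not part of the proof, answers the question raised in \cite{BHT} of finding generators of the superradical.

\section{Peak functions, characters and superalgebras}

\subsection{Peak functions}

Let $n\ge1$ and $[i,j]=\{i,i+1,\ldots,j\}$. A composition $I$ of $n$ is determined by its set $\Des(I)\subseteq[1,n-1]$ of proper partial sums. We encode it by the signs $s_i(I)$, $1\le i<n$, equal to $-1$ for $i\in\Des(I)$ and to $1$ otherwise. Put
\[
HP(I)=\{p\in[2,n-1]\mid p-1\notin\Des(I),\ p\in\Des(I)\}.
\]
This is a {\sl peak set}, that is, a subset of $[2,n-1]$ with no two consecutive elements. If $\Des(I)$ is itself a peak set, then $HP(I)=\Des(I)$ and $I$ is called a {\sl peak composition}.

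In terms of the fundamental basis $F_K$ of $QSym$, Stembridge's function for a peak set $P$ is
\begin{equation}\label{theta}
\begin{split}
\Theta_P&=2^{|P|+1}\sum_{P\subseteq\Des(K)\triangle(\Des(K)+1)}F_K\\
&=2\sum_{K}\ \prod_{p\in P}\bigl(1-s_{p-1}(K)s_p(K)\bigr)\,F_K,
\end{split}
\end{equation}
where $K$ runs over compositions of $n$ and $\triangle$ is the symmetric difference. The peak algebra $\PP^*$ is the span in $QSym$ of $1$ and the $\Theta_P$ of all degrees.

The $\Theta_P$ are linearly independent. Indeed, for each peak set $Q$, choose $K$ such that $s_{p-1}(K)\ne s_p(K)$ exactly for $p\in Q$. Then $F_K$ occurs in $\Theta_P$ if and only if $P\subseteq Q$, which is a triangularity condition.

\subsection{The $0$-Hecke algebra}

The $\C$-algebra $H_n(0)$ has generators $T_1,\ldots,T_{n-1}$ and relations
\[
T_i^2=-T_i,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|>1).
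\]
It has the usual basis $(T_\sigma)_{\sigma\in\SG_n}$. Its simple modules are the lines $S_I=\C\epsilon_I$, on which $T_i$ acts as $-1$ for $i\in\Des(I)$ and as $0$ otherwise \cite{No}. The map $\ch\colon[S_I]\mapsto F_I$ is an isomorphism of graded Hopf algebras from $\GG=\bigoplus_{n\ge0}G_0(H_n(0))$ to $QSym$, the operations of $\GG$ being induction and restriction along $H_m(0)\otimes H_n(0)\subseteq H_{m+n}(0)$ \cite{DKLT,KT}.

The element $u_i=1+2T_i$ acts on $S_J$ as $s_i(J)$. Hence
\begin{equation}\label{XK}
X_K=\bigl(1+s_1(K)u_1\bigr)\cdots\bigl(1+s_{n-1}(K)u_{n-1}\bigr)
\end{equation}
acts on $S_J$ as $2^{n-1}\delta_{JK}$. Traces being additive on exact sequences, every finite dimensional $H_n(0)$-module $M$ satisfies
\begin{equation}\label{chtrace}
\ch(M)=2^{1-n}\sum_K\tr_M(X_K)\,F_K.
\end{equation}

\subsection{Superalgebras}

Superalgebras and supermodules are finite dimensional over $\C$. Isomorphisms may be even or odd, so that a supermodule and its parity shift have the same class in $G_0$. We use two textbook facts \cite[Chap.~12]{Kl}.

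\begin{itemize}
\item[(A)] A Clifford superalgebra on $N$ odd anticommuting generators, of squares $\pm1$, has the $2^N$ ordered square-free monomials as a basis, and has no nonzero proper graded ideal. It has a unique simple supermodule, of dimension $2^{\lceil N/2\rceil}$, and every supermodule is a direct sum of copies of it.
\item[(B)] If $L$ and $L'$ are simple supermodules of $A$ and $A'$, then $L\otimes L'$ consists of one or two copies of a simple supermodule of the graded tensor product $A\otimes A'$. Each simple supermodule of $A\otimes A'$ arises from exactly one pair $(L,L')$, up to isomorphism.
\end{itemize}

By (B), the map $G_0(A)\otimes G_0(A')\to G_0(A\otimes A')$ becomes bijective when $2$ is inverted. This is needed for restriction to define a coproduct. Accordingly, Grothendieck groups and quasi-symmetric functions are taken with coefficients in $\Z[\frac12]$, or in any field of characteristic $0$.

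\section{Clifford quotients of the $0$-Hecke-Clifford algebras}

\subsection{Odd generators}

Let $Cl_n$ be the Clifford superalgebra on $c_1,\ldots,c_n$, with $c_j^2=-1$, and let $c_D$, for $D\subseteq[1,n]$, be its ordered monomials. The superalgebra $A_n=HCl_n(0)$ is generated by $Cl_n$ and by $H_n(0)$, which is even, subject to
\begin{equation}\label{cross}
\begin{gathered}
T_ic_i=c_{i+1}T_i,\qquad (T_i+1)c_{i+1}=c_i(T_i+1),\\
T_ic_j=c_jT_i\quad(j\ne i,i+1).
\end{gathered}
\end{equation}
We set $A_0=\C$. Each of the families $(T_\sigma c_D)$ and $(c_DT_\sigma)$ is a basis of $A_n$. This is the standard basis theorem. It is stated over $\C(q)$ in \cite[Sec.~2]{JN}, and it passes to $q=0$ as follows. Once the Hecke generators of \cite{JN} are multiplied by $q$, the relations define a $\C[q]$-algebra which specializes to $A_n$. Either family spans this algebra and is independent over $\C(q)$, hence is a basis over $\C[q]$.

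For $1\le i<n$, consider the odd element
\begin{equation}\label{defr}
r_i=c_{i+1}(T_i+1)-c_iT_i.
\end{equation}
The following lemma is the version at $q=0$ of an observation of Wang \cite[Sec.~3]{Wa}.

\begin{lemma}\label{odd}
Each $r_i$ anticommutes with all the $c_j$, and
\begin{equation}\label{u}
u_i=1+2T_i=c_ir_i+r_ic_{i+1}+c_{i+1}c_i.
\end{equation}
In particular, the $c_j$ and the $r_i$ generate $A_n$.
\end{lemma}

\begin{proof}
Put $a=c_{i+1}-c_i$, so that $ac_{i+1}=-c_ia$, $ac_i=-c_{i+1}a$ and $a^2=-2$. By (\ref{cross}), $aT_i$ anticommutes with $c_i$, and $a(T_i+1)$ anticommutes with $c_{i+1}$. Since
\[
r_i=c_{i+1}+aT_i=c_i+a(T_i+1),
\]
$r_i$ anticommutes with both. The case $j\ne i,i+1$ is clear from (\ref{defr}). Finally, $ar_i=ac_{i+1}-2T_i=c_{i+1}c_i-u_i$, which is (\ref{u}).
\end{proof}

\subsection{The action on induced modules}

Let $I$ be a composition of $n$ and $P=HP(I)$. The supermodule $M_I=A_n\otimes_{H_n(0)}S_I$ is free over $Cl_n$ on the even vector $\epsilon_I$. From (\ref{defr}) we read
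\begin{equation}\label{key}
r_i\epsilon_I=c_{h(i)}\epsilon_I,
\qquad\text{where}\quad
h(i)=\begin{cases} i&\text{if $i\in\Des(I)$,}\\ i+1&\text{otherwise.}\end{cases}
\end{equation}
This is where the peaks appear: for $i<j$, we have $h(i)=h(j)$ if and only if $j=i+1$ and $j\in P$. The complement $V$ of the image of $h$ in $[1,n]$ therefore has $|P|+1$ elements. It consists of the $v\notin\Des(I)$ such that $v=1$ or $v-1\in\Des(I)$, the {\sl valleys} of $I$. For example, if $I=(3,1,2)$, the values of $h$ are $2,3,3,4,6$, and $P=\{3\}$, $V=\{1,5\}$.

For a peak set $P$, let $C_P$ be the Clifford superalgebra on the $2n-1-|P|$ generators
\[
c_j\quad(j\in[1,n]),\qquad \gamma_i\quad(i\in[1,n-1]\setminus P),
\]
with $c_j^2=-1$ and $\gamma_i^2=1$. For $p\in P$, set $\gamma_p=\gamma_{p-1}$.

\begin{proposition}\label{quotient}
There is a surjective morphism of superalgebras
\[
\pi_P\colon A_n\longrightarrow C_P,\qquad c_j\mapsto c_j,\quad r_i\mapsto\gamma_i.
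\]
Its kernel is the annihilator of $M_I$, for every $I$ such that $HP(I)=P$.
\end{proposition}

\begin{proof}
Take any such $I$. By (\ref{key}) and Lemma \ref{odd},
\[
r_ir_j\epsilon_I=r_ic_{h(j)}\epsilon_I=-c_{h(j)}c_{h(i)}\epsilon_I.
\]
So the elements $r_ir_j+r_jr_i-2\delta_{h(i),h(j)}$ annihilate $\epsilon_I$, as do the $r_p-r_{p-1}$ for $p\in P$. Each of these elements commutes or anticommutes with all the $c_k$, and hence annihilates $M_I=Cl_n\epsilon_I$. Thus we have a morphism of superalgebras $C_P\to\End_\C(M_I)$ sending each $c_j$ and $\gamma_i$ to the action of $c_j$ and $r_i$. It is injective by (A), and its image is that of $A_n$ by Lemma \ref{odd}. Composing the action of $A_n$ with its inverse gives $\pi_P$, whose values on the generators do not depend on $I$.
\end{proof}

Let $L_P$ be the simple supermodule of $C_P$. Through $\pi_P$ it is a simple supermodule of $A_n$, and by (A),
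\begin{equation}\label{dim}
\dim L_P=2^{n-l},\qquad\text{where}\quad l=\left\lfloor\tfrac{|P|+1}2\right\rfloor.
\end{equation}

\subsection{Quasi-symmetric characters}

For $x\in C_P$, let $\tau(x)$ be the coefficient of $1$ in the basis of monomials. An even monomial other than $1$ anticommutes with any generator that it contains, so its trace is zero. Hence $\tr_{L_P}(x)=2^{n-l}\tau(x)$ for even $x$.

A product of two basis monomials has a nonzero constant term only if they are equal, and an even monomial in at most one generator is $1$. Therefore $\tau(xy)=\tau(x)\tau(y)$ whenever $x$ and $y$ are even and at most one generator occurs in both.

We apply this to the product (\ref{XK}), writing $s_i=s_i(K)$ and keeping the names $u_i$ and $X_K$ for the images under $\pi_P$. By (\ref{u}),
\[
u_i=c_i\gamma_i+\gamma_ic_{i+1}+c_{i+1}c_i.
\]
If $k\in[2,n-1]$ is not in $P$, the only generator occurring both in $u_1,\ldots,u_{k-1}$ and in $u_k,\ldots,u_{n-1}$ is $c_k$. To compute $\tau(X_K)$, we may thus cut the product before its $k$-th factor, for every such $k$. The pieces are single factors $1+s_iu_i$, of constant term $1$, and one pair $(1+s_{p-1}u_{p-1})(1+s_pu_p)$ for each $p\in P$. In such a pair $\gamma_{p-1}=\gamma_p$, and $u_{p-1}$ and $u_p$ share exactly one monomial, so that
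\[
\tau(u_{p-1}u_p)=\tau(\gamma_pc_p\cdot c_p\gamma_p)=-1.
\]
It follows that
\[
\tr_{L_P}(X_K)=2^{n-l}\prod_{p\in P}(1-s_{p-1}s_p).
\]
Substituting in (\ref{chtrace}) and comparing with (\ref{theta}), we obtain the following.

\begin{proposition}\label{character}
The restriction of $L_P$ to $H_n(0)$ has characteristic $2^{-l}\Theta_P$. \qed
\end{proposition}

\subsection{Simple supermodules and the Grothendieck ring}

Let $I$ have peak set $P$ and valleys $V=\{v_1,v_2,\ldots\}$, and let $Cl_V\subseteq Cl_n$ be generated by the $c_v$, $v\in V$. Take any even idempotent $e_I\in Cl_V$ which is minimal, in the sense that $Cl_Ve_I$ is a simple $Cl_V$-supermodule. One choice is $\prod_{k=1}^l\frac12(1+\sqrt{-1}\,c_{v_{2k-1}}c_{v_{2k}})$. As in \cite{BHT}, put
\[
HClS_I=Cl_n\,e_I\,\epsilon_I\subseteq M_I.
\]
Let $\tilde\GG=\bigoplus_{n\ge0}G_0(A_n)$, with product and coproduct given by induction and restriction along $A_m\otimes A_n\subseteq A_{m+n}$. For an $A_n$-supermodule $M$, write $\ch(M)$ for the characteristic of its restriction to $H_n(0)$. We can now prove the main theorem of \cite{BHT}.

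\begin{theorem}[Bergeron, Hivert and Thibon]\label{main}
As $I$ ranges over the peak compositions of $n$, the $HClS_I$ are simple supermodules of $HCl_n(0)$, and every simple supermodule is isomorphic to exactly one of them. The map $\ch\colon\tilde\GG\to\PP^*$ is an isomorphism of graded Hopf algebras, and
\[
\ch(HClS_I)=2^{-\lfloor(|P|+1)/2\rfloor}\,\Theta_P,\qquad P=HP(I).
\]
\end{theorem}

\begin{proof}
We first show that $HClS_I\simeq L_P$, for every composition $I$ and every choice of $e_I$. Since $e_I$ is even and $h(i)\notin V$,
\[
r_ie_I\epsilon_I=e_Ic_{h(i)}\epsilon_I=c_{h(i)}e_I\epsilon_I.
\]
By Lemma \ref{odd}, $HClS_I$ is then a subsupermodule of $M_I$, and so a $C_P$-supermodule. As $Cl_n$ is free of rank $2^{n-|V|}$ over $Cl_V$, its dimension is $2^{n-|V|}\,2^{\lceil|V|/2\rceil}=2^{n-l}$. By (A) and (\ref{dim}), it is isomorphic to $L_P$. Proposition \ref{character} gives its characteristic, and shows that distinct peak sets give non-isomorphic supermodules.

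Next, let $L$ be a simple supermodule of $A_n$. Take a homogeneous $v\ne0$ in $L$, and $\sigma$ of maximal length such that $T_\sigma v\neq0$. Each $T_iT_\sigma$ is either $-T_\sigma$ or a $T_{\sigma'}$ with $\sigma'$ longer than $\sigma$, so $T_\sigma v$ spans a copy of some $S_I$. This vector generates $L$, which is therefore a quotient of $M_I$. By Proposition \ref{quotient}, $L$ is a simple supermodule of $C_{HP(I)}$, so $L\simeq L_{HP(I)}$.

The classes of the $L_P$ thus form a basis of $G_0(A_n)$. Since the $\Theta_P$ are linearly independent, $\ch$ is a graded linear bijection from $\tilde\GG$ to $\PP^*$.

It remains to see that restriction $\tilde\GG\to\GG$ respects the operations. The unit and counit are clear. The $T_i$ being even, the restriction of an outer tensor product is the ordinary tensor product of the restrictions. Compatibility with coproducts is then the transitivity of restriction. For products, let $w$ run over the minimal coset representatives of $\SG_{m+n}/(\SG_m\times\SG_n)$. By the basis theorem, the $T_w$ form a basis of $A_{m+n}$ as a right $A_m\otimes A_n$-module, and also a basis of $H_{m+n}(0)$ as a right $H_m(0)\otimes H_n(0)$-module. So, for any supermodule $U$ of $A_m\otimes A_n$, the natural $H_{m+n}(0)$-linear map
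\[
H_{m+n}(0)\otimes_{H_m(0)\otimes H_n(0)}U\longrightarrow A_{m+n}\otimes_{A_m\otimes A_n}U
\]
is bijective, both sides being $\bigoplus_wT_w\otimes U$. Hence $\ch$ identifies $\tilde\GG$ with $\PP^*$ as a graded sub-bialgebra of $QSym$. A connected graded bialgebra has a unique antipode, so this is an isomorphism of graded Hopf algebras.
\end{proof}

The structure of the induced modules, from which \cite{BHT} starts, now comes as a consequence. Being a $C_P$-supermodule of dimension $2^n$, $M_I$ is a direct sum of $2^l$ copies of $L_P$. In particular, induction from $\GG$ to $\tilde\GG$ is Stembridge's map $F_I\mapsto\Theta_{HP(I)}$.

\subsection{The superradical}

For $2\le p\le n-1$, let
\[
z_p=\tfrac12(r_{p-1}r_p+r_pr_{p-1}).
\]
Then $\pi_P(z_p)$ is $1$ for $p\in P$ and $0$ otherwise. The kernels of the $\pi_P$ are thus distinct maximal graded ideals, and by the Chinese remainder theorem
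\[
\pi=(\pi_P)_P\colon A_n\longrightarrow\prod_PC_P
\]
is onto. By Theorem \ref{main}, its kernel is the common annihilator of the simple supermodules, that is, the superradical.

\begin{proposition}
The superradical of $HCl_n(0)$ is the two-sided ideal generated by the commutators $[z_p,r_{p+1}]$, for $2\le p\le n-2$.
\end{proposition}

\begin{proof}
The following relations hold in $A_n$:
\begin{equation}\label{spin}
r_i^2=1,\qquad z_pr_{p-1}=z_pr_p,\qquad r_ir_j=-r_jr_i\quad(|i-j|>1).
\end{equation}
They are Wang's relations at $q=0$, but we can obtain them without computation. The last one is clear from (\ref{defr}). The first two hold in every $C_P$, and $\pi$ is bijective for $n=2$ and $n=3$, since $2^2\,2!=2^3$ and $2^3\,3!=2^5+2^4$. So they hold in $A_2$ and $A_3$, and in $A_n$ by shifting the indices.

By (\ref{spin}) and Lemma \ref{odd}, $z_p$ is an idempotent which commutes with the $c_j$, and with the $r_i$ for $i\ne p-2,p+1$. Moreover $[z_{p+1},r_{p-1}]=-[z_p,r_{p+1}]$, as one sees by taking $(x,y,t)=(r_{p-1},r_p,r_{p+1})$ in the identity
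\[
[xy+yx,t]+[yt+ty,x]+[tx+xt,y]=0.
\]
Let $J$ be the ideal in the statement. The $z_p$ are then central idempotents of $A_n/J$. They split it into a product of algebras $B_Q$, for $Q\subseteq[2,n-1]$, where $z_p$ is $1$ in $B_Q$ for $p\in Q$ and $0$ otherwise. In $B_Q$, the elements $r_{p-1}$ and $r_p$ are equal for $p\in Q$ and anticommute for $p\notin Q$. If $Q$ contains both $p$ and $p+1$, the invertible element $r_{p-1}=r_{p+1}$ anticommutes with itself, so $B_Q=0$. Otherwise $Q$ is a peak set, and $B_Q$ is a quotient of $C_Q$. Therefore
\[
\dim A_n/J\le\sum_P\dim C_P=\dim A_n/\ker\pi.
\]
Since the $\pi_P(z_p)$ are scalars, $J\subseteq\ker\pi$, and the two ideals are equal.
\end{proof}

\end{document}
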